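\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\mes}{mes}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\title[The typical growth of Gaussian exponential sums]{An elementary
  proof of the Fedotov--Klopp theorem on the growth of Gaussian
  exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fedotov and Klopp determined the almost sure growth of Gaussian
  exponential sums with a linear term. We give a short, self-contained
  proof of their theorem that needs neither renormalization nor
  ergodic theory. The upper bound comes from one Weyl differencing and
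  Parseval's identity, the lower bound from complete Gauss sums.
  \vskip.5cm
  \par\noindent\textsc{R\'esum\'e.}
  Fedotov et Klopp ont d\'etermin\'e la croissance presque s\^ure des
  sommes exponentielles gaussiennes avec terme lin\'eaire. Nous donnons
  de leur th\'eor\`eme une preuve courte et \'el\'ementaire, sans
  renormalisation ni th\'eorie ergodique.
\end{abstract}
\maketitle

For real $a$ and $b$, and with $e(z)=e^{2\pi iz}$, put
\begin{equation*}
  S(N,a,b)=\sum_{0\le n<N}e\left(-\frac{an^2}2+nb\right),
  \qquad N=0,1,2,\dots
\end{equation*}
We measure the growth of these sums against a function
$g:\R_+\to\R_+$ by means of
\begin{equation*}
  \Lambda_g(a,b)=\limsup_{N\to+\infty}\,
  g(\ln N)\,\frac{|S(N,a,b)|}{\sqrt N}.
\end{equation*}
The subject goes back to Hardy and Littlewood~\cite{HL}, and the
typical growth for $b=0$ was found in~\cite{FJK}. Our purpose is to
give a simple proof of the main theorem of Fedotov and
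Klopp~\cite[Theorem~0.1]{FK}. Write $K=(0,1)\times(-1/2,1/2]$.
\begin{Th}[Fedotov--Klopp]
  \label{th:main}
  If $g:\R_+\to\R_+$ is non increasing, then almost every
  $(a,b)\in K$ satisfies
  \begin{equation}
    \label{eq:main}
    \Lambda_g(a,b)<\infty\quad\Longleftrightarrow\quad
    \sum_{l\ge1}g^6(l)<\infty.
  \end{equation}
\end{Th}
\noindent The same tools give their companion result on special values
of $b$. Let $B_a$ consist of the numbers $(ma+n)/2$, with $m,n\in\Z$
and $mn$ even, reduced modulo $1$ to $(-1/2,1/2]$.
\begin{Th}[Fedotov--Klopp]
  \label{th:special}
  If $g:\R_+\to\R_+$ is non increasing, then, for almost every
  $a\in(0,1)$, the set $B_a$ is contained in a dense $G_\delta$ subset
  $\tilde B_a$ of $(-1/2,1/2]$ all of whose points $b$ satisfy
  \begin{equation*}
    \Lambda_g(a,b)<\infty\quad\Longleftrightarrow\quad
    \sum_{l\ge1}g^4(l)<\infty.
  \end{equation*}
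\end{Th}
\noindent The proofs in~\cite{FK} rest on an exact renormalization
formula, on the asymptotics of a special function, and on invariant
densities and mixing estimates for extensions of the Gauss map.
Marklof and Welsh~\cite{MW} reproved the implication
``$\Longleftarrow$'' in~\eqref{eq:main}, and extended it to several
variables, using automorphic theta functions on the Jacobi group. The
exponent $6$ also governs the tail of the limit law studied
in~\cite{CM}.

Here, the exponent $6$ arises as follows. For any $t\ge1$, we remove
$O(t)$ terms from the Fourier series of $b\mapsto|S(N,a,b)|^2/N$, each
of modulus at most $1$, and find that the rest has mean square $O(1/t)$
on $K$. By Chebyshev's inequality, $|S|^2/N=O(t)$ outside a set of
measure $O(t^{-3})$. Conversely, $|S|$ is large on small rectangles
around certain rational points, and the overlaps of these rectangles
are controlled just by the spacing of fractions. Beyond elementary
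inequalities, we use only Dirichlet's approximation theorem, Parseval's
identity, the Borel--Cantelli lemma and the Lebesgue density theorem.

The weak $L^6$ bound just described, Proposition~\ref{pro:tail}, is a
special case of a recent theorem of Deng, Fan, Guo, Guo and
Luo~\cite{DFGGL}, who allow arbitrary coefficients and use $3$-adic
harmonic analysis. We do not use their result; the short proof of this
special case is the main point of the present paper. The devices we
combine are known. Squaring the sum is due to Weyl~\cite{W}. Splitting
a square into a bounded part and a part that is small in $L^2$ is in
the spirit of the high--low method~\cite{GMW}. Lemma~\ref{le:res} is a
form of a standard fact on lattice points in a rectangle, and
Corollary~\ref{cor:max} is proved by the Rademacher--Menshov argument.
Lemma~\ref{le:BC} is the second moment argument of~\cite{CE}, a version
of which also serves in~\cite{FK}. For earlier lower bounds on Weyl
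sums obtained near rational points, or by localization to small cubes,
see~\cite{CS} and~\cite{CKMS} respectively.

Section~\ref{sec:prelim} collects three simple properties of the sums.
In section~\ref{sec:large}, we bound the measure of the set where they
are large. Theorem~\ref{th:main} is proved in section~\ref{sec:main}.
Section~\ref{sec:special} is needed only for Theorem~\ref{th:special}.

\section{Preliminaries}
\label{sec:prelim}

We write $\mes$ for the Lebesgue measure, $[x]$ for the integer part of
$x$, and $\|x\|$ for the distance from $x$ to $\Z$. The letter $C$
stands for various absolute constants. For $X\ge1$, set
\begin{equation*}
  M(X,a,b)=\max_{0\le N\le X}|S(N,a,b)|.
\end{equation*}
The sums are $1$-periodic in $b$. Shifting the summation index by an
integer $m\ge0$ gives
\begin{equation}
  \label{eq:shift}
  |S(m+N,a,b)-S(m,a,b)|=|S(N,a,b-ma)|.
\end{equation}
We call $(a,b)$ and $(a',b')$ \emph{$X$-close} if $|a-a'|\le X^{-2}$
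and $|b-b'|\le X^{-1}$. One has
\begin{Le}
  \label{le:abel}
  If $(a,b)$ and $(a',b')$ are $X$-close, then
  $M(X,a',b')\le11\,M(X,a,b)$.
\end{Le}
\begin{proof}
  Let $u_n=e(-(a'-a)n^2/2+n(b'-b))$. For $1\le N\le X$, summation by
  parts gives
  \begin{equation*}
    S(N,a',b')=u_{N-1}S(N,a,b)+\sum_{n=1}^{N-1}(u_{n-1}-u_n)\,S(n,a,b),
  \end{equation*}
  and $\sum_{n=1}^{N-1}|u_{n-1}-u_n|\le
  2\pi\left(|a-a'|X^2/2+|b-b'|X\right)\le3\pi<10$.
\end{proof}
\noindent A \emph{Gauss point of denominator $q$} is a point of the form
\begin{equation*}
  \left(\frac pq,\ \frac p2+\frac rq\right),\qquad
  p,q,r\in\Z,\quad q\ge1,\quad\gcd(p,q)=1.
\end{equation*}
\begin{Le}
  \label{le:gauss}
  If $(a,b)$ is $X$-close to a Gauss point of denominator $q\le X$,
  then $M(X,a,b)\ge X/(22\sqrt q)$.
\end{Le}
\begin{proof}
  Let $(a',b')$ be the Gauss point and $v_n=e(-a'n^2/2+nb')$. Then
  $v_{n+q}=e(r-pn)\,v_n=v_n$. Hence
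  \begin{equation*}
    |S(q,a',b')|^2=\sum_{h=0}^{q-1}\sum_{n=0}^{q-1}v_{n+h}\overline{v_n}
    =\sum_{h=0}^{q-1}v_h\sum_{n=0}^{q-1}e\left(-\frac{phn}q\right)=q.
  \end{equation*}
  Summing over $[X/q]\ge X/(2q)$ periods, we get
  $M(X,a',b')\ge X/(2\sqrt q)$. Now apply Lemma~\ref{le:abel}.
\end{proof}

\section{Estimates on the large values}
\label{sec:large}

\subsection{Sums of a given length}
We prove
\begin{Pro}
  \label{pro:tail}
  For every integer $N\ge1$ and every $\lambda>0$,
  \begin{equation*}
    \mes\{(a,b)\in K;\ |S(N,a,b)|>\lambda\sqrt N\}\le C\lambda^{-6}.
  \end{equation*}
\end{Pro}
\noindent Given $N$ and a real number $t\ge1$, define the set of
resonant frequencies
\begin{equation}
  \label{eq:H}
  H(a)=\{h\in\{1,\dots,N\};\ \|ha\|\le t/N\}.
\end{equation}
This set can be large only if it is generated by a single resonance:
\begin{Le}
  \label{le:res}
  If $\#H(a)>18t$, there is an integer $q\ge1$ such that every
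  $h\in H(a)$ is a multiple $mq$ of $q$ and satisfies $\|ha\|=m\|qa\|$.
\end{Le}
\begin{proof}
  By Dirichlet's theorem, there are coprime $p$ and $q$ with
  $1\le q\le2N$ and $|qa-p|\le1/(2N)$. For $h\in H(a)$, let $k$ be an
  integer nearest to $ha$, and let $j=hp-kq$. Then
  \begin{equation*}
    |j|=|q(ha-k)-h(qa-p)|\le\frac{qt}N+\frac12.
  \end{equation*}
  Suppose that $qt/N\ge1/2$. Then $j$ takes at most
  $2qt/N+2\le6qt/N$ values. Each of them determines $h$ modulo $q$, and
  so comes from at most $N/q+1\le3N/q$ values of $h$. This gives
  $\#H(a)\le18t$, contrary to the assumption. Thus $qt/N<1/2$, and $j=0$
  for all $h\in H(a)$. It follows that $(h,k)=(mq,mp)$ for an integer
  $m\ge1$, and that $\|ha\|=m|qa-p|=m\|qa\|$.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{pro:tail}]
  As $\mes K=1$, we may assume that $\lambda^2=39t$ with $t\ge1$.
  Expanding the square, we get
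  \begin{gather*}
    |S(N,a,b)|^2=N+2\operatorname{Re}\sum_{h=1}^Nc_h(a)\,e(hb),\\
    c_h(a)=e(-ah^2/2)\sum_{0\le n<N-h}e(-ahn),\qquad
    |c_h(a)|\le\min\left(N,\|ha\|^{-1}\right).
  \end{gather*}
  From the sum over $h$, remove the terms indexed by the $[18t]$
  smallest elements of $H(a)$, or by all of its elements if there are
  fewer. Denote the sum of the remaining terms by $R(a,b)$. Then
  \begin{equation}
    \label{eq:split}
    |S(N,a,b)|^2\le37tN+2|R(a,b)|.
  \end{equation}
  If some $h\in H(a)$ has not been removed, Lemma~\ref{le:res} applies.
  Moreover, $h=mq$ with $m>18t$, since $[18t]$ smaller positive
  multiples of $q$ have been removed. So, by Parseval's identity,
  \begin{equation*}
    \int_{-1/2}^{1/2}|R(a,b)|^2\,db\le
    \sum_{\substack{1\le h\le N\\ \|ha\|>t/N}}\frac1{\|ha\|^2}
    +\sum_{m>18t}\ \sum_{1\le q\le N/m}
    \min\left(N,\frac1{m\|qa\|}\right)^2.
  \end{equation*}
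  Here we have summed over all possible $q$, so that the last range of
  summation does not depend on $a$. Now integrate over $a\in(0,1)$. For
  every integer $h\ge1$, the quantity $\|ha\|$ is uniformly distributed
  on $[0,1/2]$, and
  \begin{equation*}
    2\int_{t/N}^\infty\frac{du}{u^2}=\frac{2N}t,\qquad
    2\int_0^\infty\min\left(N,\frac1{mu}\right)^2du=\frac{4N}m.
  \end{equation*}
  Therefore,
  \begin{equation*}
    \int_K|R|^2\,da\,db\le\frac{2N^2}t+\sum_{m>18t}\frac{4N^2}{m^2}
    \le\frac{3N^2}t.
  \end{equation*}
  By~\eqref{eq:split}, the inequality $|S|^2>39tN$ forces $|R|>tN$. By
  Chebyshev's inequality, this happens on a set of measure at most
  $3t^{-3}=C\lambda^{-6}$.
\end{proof}

\subsection{The maximum over the length}
Proposition~\ref{pro:tail} implies
\begin{Cor}
  \label{cor:max}
  For all $X\ge1$ and $\lambda>0$,
  \begin{equation*}
    \mes\{(a,b)\in K;\ M(X,a,b)>\lambda\sqrt X\}\le C\lambda^{-6}.
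  \end{equation*}
\end{Cor}
\begin{proof}
  It is enough to treat $X=2^k$. For $0\le j\le k$, cut $[0,X)$ into
  $2^j$ blocks of length $2^{-j}X$. The binary expansion of an integer
  $N\le X$ writes $[0,N)$ as a disjoint union of blocks, at most one for
  each $j$. Since $\sum_{j\ge0}2^{-j/4}<7$, the inequality
  $M(X,a,b)>7\lambda\sqrt X$ implies that, for some $j$, the sum over a
  block of length $2^{-j}X$ has modulus greater than
  \begin{equation*}
    2^{-j/4}\lambda\sqrt X=2^{j/4}\lambda\sqrt{2^{-j}X}.
  \end{equation*}
  By~\eqref{eq:shift} and periodicity in $b$, this modulus has the same
  distribution on $K$ as $|S(2^{-j}X,a,b)|$. Hence
  $M(X,a,b)>7\lambda\sqrt X$ on a set of measure at most
  $C\sum_{j\ge0}2^j(2^{j/4}\lambda)^{-6}\le C\lambda^{-6}$.
\end{proof}

\section{The proof of Theorem~\ref{th:main}}
\label{sec:main}

From now on, $X_l=\exp(l)$ for $l\ge1$.

\subsection{The convergent case}
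\label{sec:conv}
Assume that $\sum g^6(l)<\infty$. By Corollary~\ref{cor:max}, the subset
of $K$ where $g(l)\,M(X_{l+1},a,b)>\sqrt{X_l}$ has measure at most
$Cg^6(l)$. By the Borel--Cantelli lemma, almost every $(a,b)$ lies in
only finitely many of these sets. For such a point, large $l$ and
$X_l\le N\le X_{l+1}$,
\begin{equation*}
  g(\ln N)\,\frac{|S(N,a,b)|}{\sqrt N}\le
  g(l)\,\frac{M(X_{l+1},a,b)}{\sqrt{X_l}}\le1.
\end{equation*}
So $\Lambda_g\le1$ almost everywhere on $K$.

\subsection{The divergent case}
\label{sec:div}
Assume that $\sum g^6(l)=\infty$. It suffices to show that
$\Lambda_g\ge1/22$ almost everywhere: applied to $g/j$, $j=1,2,\dots$,
this gives $\Lambda_g=\infty$ almost everywhere. Replacing $g$ by
$\min(g,1)$, we may assume that $0<g\le1$. Put
\begin{equation*}
  Q_l=g^2(l)\,X_l\le X_l.
\end{equation*}
If $(a,b)$ is $X_l$-close to a Gauss point of denominator at most $Q_l$,
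Lemma~\ref{le:gauss} provides an integer $N_l\le X_l$ such that
\begin{equation*}
  N_l\ge|S(N_l,a,b)|\ge\frac{\sqrt{X_l}}{22\,g(l)}
  \ge\frac{\sqrt{N_l}}{22\,g(\ln N_l)}.
\end{equation*}
In particular, $N_l$ is large when $l$ is. We conclude:
\begin{itemize}
\item[$(*)$] if, for infinitely many $l$, the point $(a,b)$ is
  $X_l$-close to a Gauss point of denominator at most $Q_l$, then
  $\Lambda_g(a,b)\ge1/22$.
\end{itemize}
To apply $(*)$, we use two lemmas, which are proved in
section~\ref{sec:lemmas}.
\begin{Le}
  \label{le:count}
  Let $D$ be the product of two closed intervals of length
  $\delta\in(0,1]$. There is a constant $A>0$ such that, for all $Q>0$,
  the square $D$ contains at least $\delta^2Q^3/10-A$ Gauss points of
  denominator at most $Q$.
\end{Le}
\begin{Le}
  \label{le:BC}
  Let $(E_l)_{l\ge1}$ be measurable subsets of a set of finite measure,
  and let $w_l\ge0$ satisfy $\sum w_l=\infty$. Suppose that, for some
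  $\kappa,A>0$ and all $k\le l$,
  \begin{equation*}
    \mes E_l\ge\kappa w_l-A\,2^{-l},\qquad
    \mes(E_k\cap E_l)\le9\,(w_l+2^{k-l})\mes E_k.
  \end{equation*}
  Then the set $\limsup E_l$ of points lying in infinitely many $E_l$
  has measure at least $\kappa/18$.
\end{Le}
\noindent Fix $D$ as in Lemma~\ref{le:count}. Let $E_l$ be the union of
the open rectangles of width $X_l^{-2}$ and height $X_l^{-1}$ centered
at the Gauss points of denominator at most $Q_l$ lying in $D$. These
centers are well spaced: two distinct ones either have first coordinates
at least $Q_l^{-2}$ apart, or have the same first coordinate and second
coordinates at least $Q_l^{-1}$ apart. As $Q_l\le X_l$, the rectangles
are disjoint, and Lemma~\ref{le:count} gives
\begin{equation*}
  \mes E_l\ge\frac{\mes D}{10}\,g^6(l)-AX_l^{-3}.
\end{equation*}
Let $k\le l$ and $s=Q_l/X_k$. A rectangle of $E_l$ that meets a given
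rectangle of $E_k$ has its center in the concentric rectangle of width
$2X_k^{-2}$ and height $2X_k^{-1}$. By the spacing, there are at most
$(1+2s^2)(1+2s)\le9(s^3+1)$ such centers. Since $E_k$ consists of
$X_k^3\mes E_k$ rectangles,
\begin{equation*}
  \mes(E_k\cap E_l)\le9\,(s^3+1)\,\frac{X_k^3}{X_l^3}\,\mes E_k
  =9\left(g^6(l)+\frac{X_k^3}{X_l^3}\right)\mes E_k.
\end{equation*}
By Lemma~\ref{le:BC}, the set $\limsup E_l$ has measure at least
$(\mes D)/180$. It is contained in $D$, because $D$ is closed, and
$\Lambda_g\ge1/22$ on it by $(*)$. As $D$ is arbitrary, the measurable
set $\{\Lambda_g<1/22\}$ has no point of density. By the Lebesgue
density theorem, it is a null set, and Theorem~\ref{th:main}
follows.\qed

\subsection{Proofs of Lemmas~\ref{le:count} and~\ref{le:BC}}
\label{sec:lemmas}
\begin{proof}[Proof of Lemma~\ref{le:count}]
  It is enough to consider large $Q$. Among the integer triples
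  $(p,q,r)$ with $1\le q\le Q$ and $(p/q,\,p/2+r/q)\in D$, let $T_d$
  count those for which $d$ divides both $p$ and $q$. Writing $q=dj$ and
  choosing first $p$ and then $r$, we get, for $1\le d\le Q$,
  \begin{equation*}
    T_d=\sum_{1\le j\le Q/d}(\delta j+O(1))(\delta dj+O(1))
    =\frac{\delta^2Q^3}{3d^2}+O\left(\frac{Q^2}d\right).
  \end{equation*}
  The triples with $\gcd(p,q)=1$ give distinct Gauss points. Their
  number is at least
  \begin{equation*}
    T_1-\sum_{2\le d\le Q}T_d\ge
    \left(2-\frac{\pi^2}6\right)\frac{\delta^2Q^3}3-CQ^2\ln Q,
  \end{equation*}
  which exceeds $\delta^2Q^3/10$ for large $Q$.
\end{proof}
\begin{proof}[Proof of Lemma~\ref{le:BC}]
  Let $F=\sum_{l=L}^{L'}\mathbf 1_{E_l}$ and $\sigma=\int F$. The first
  assumption gives $\sum_{l=L}^{L'}w_l\le(\sigma+A)/\kappa$, so
  $\sigma\to\infty$ as $L'\to\infty$. The second one then gives
  \begin{equation*}
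    \int F^2\le2\sum_{L\le k\le l\le L'}\mes(E_k\cap E_l)
    \le18\,\sigma\left(\frac{\sigma+A}\kappa+2\right).
  \end{equation*}
  By the Cauchy--Schwarz inequality,
  $\sigma^2\le\mes\bigl(\bigcup_{l\ge L}E_l\bigr)\int F^2$. Letting
  $L'\to\infty$, we obtain
  $\mes\bigl(\bigcup_{l\ge L}E_l\bigr)\ge\kappa/18$. It remains to let
  $L\to\infty$.
\end{proof}

\section{The proof of Theorem~\ref{th:special}}
\label{sec:special}

\subsection{The convergent case}
Here the upper bound is known to hold for all $b$ at once
(see~\cite{FJK} and~\cite[Theorem~1.1]{MW}). We recover this from
Corollary~\ref{cor:max} by showing that a sum that is large for one $b$
is large for many.
\begin{Pro}
  \label{pro:sup}
  For all $X\ge1$ and $\lambda>0$,
  \begin{equation*}
    \mes\Bigl\{a\in(0,1);\ \sup_bM(X,a,b)>\lambda\sqrt X\Bigr\}
    \le C\lambda^{-4}.
  \end{equation*}
\end{Pro}
\begin{proof}
  We may assume that $X=N$ is an integer and that $\lambda^2>18$. Define
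  $H(a)$ by~\eqref{eq:H} with $t=1$. If $\#H(a)\ge\lambda^2$, then
  Lemma~\ref{le:res} applies, and the largest element $mq$ of $H(a)$ has
  $m\ge\lambda^2$. So $q\le N/\lambda^2$ and
  $\|qa\|\le1/(N\lambda^2)$. Such $a$ form a set of measure at most
  $2\lambda^{-4}$.

  Now suppose that $\#H(a)<\lambda^2$ and that
  $M(N,a,b_0)>\lambda\sqrt N$ for some $b_0$. By~\eqref{eq:shift},
  $M(2N,a,b_0+ma)>\lambda\sqrt N/2$ for $m=0,\dots,N$. By
  Lemma~\ref{le:abel}, $M(2N,a,b)>\lambda\sqrt N/22$ on the $N+1$ arcs
  of $\R/\Z$ of length $1/N$ centered at the points $b_0+ma$. If the
  arcs with indices $m<m'$ meet, then $m'-m\in H(a)$. Hence no point
  lies in more than $1+\#H(a)\le2\lambda^2$ arcs, and their union has
  measure at least $1/(2\lambda^2)$. By Fubini's theorem and
  Corollary~\ref{cor:max}, these $a$ form a set of measure at most
  $2\lambda^2\cdot C\lambda^{-6}$.
\end{proof}
\noindent Let $\sum g^4(l)<\infty$. The argument of
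section~\ref{sec:conv}, with $\sup_bM$ in place of $M$, shows that, for
almost every $a$, one has $\Lambda_g(a,b)\le1$ for all $b$. We take
$\tilde B_a=(-1/2,1/2]$.

\subsection{The divergent case}
Let $\sum g^4(l)=\infty$. Fix $m,n\in\Z$ with $mn$ even, and put
$\beta(a)=(ma+n)/2$. We claim that $\Lambda_g(a,\beta(a))=\infty$ for
almost every $a$. As in section~\ref{sec:div}, it is enough to obtain
the lower bound $1/22$ when $0<g\le1$. We keep the notation
$Q_l=g^2(l)X_l$, so that $(*)$ still holds.

Call a reduced fraction $p/q$ \emph{admissible} if
$q\equiv m\pmod 2$. For such a fraction, $r=(p(m-q)+nq)/2$ is an integer
and $\beta(p/q)=p/2+r/q$. So $(p/q,\beta(p/q))$ is a Gauss point.

Fix a closed interval $D$ of length $\delta\in(0,1]$. Consider the pairs
$(p,q)$ with $p$ odd, $q\equiv m\pmod2$, $1\le q\le Q$ and $p/q\in D$.
None has an even common divisor, and an odd $d\le Q$ is a common divisor
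for $\delta Q^2/(8d^2)+O(Q/d)$ of them. Subtracting as in the proof of
Lemma~\ref{le:count}, and using $(2-\pi^2/8)/8>1/20$, we see that $D$
contains at least $\delta Q^2/20-A$ admissible fractions with $q\le Q$,
where $A$ does not depend on $Q$.

Let $E_l$ be the union of the open intervals of length $X_l^{-2}$
centered at the admissible fractions in $D$ with $q\le Q_l$. These
centers are at least $Q_l^{-2}$ apart. So the intervals are disjoint
and, for $k\le l$, at most $1+2Q_l^2/X_k^2$ of them meet a given
interval of $E_k$. Thus
\begin{equation*}
  \mes E_l\ge\frac\delta{20}\,g^4(l)-AX_l^{-2},\qquad
  \mes(E_k\cap E_l)\le\left(2g^4(l)+\frac{X_k^2}{X_l^2}\right)\mes E_k.
\end{equation*}
By Lemma~\ref{le:BC}, the subset $\limsup E_l$ of $D$ has measure at
least $\delta/360$. If $a\in E_l$ and $X_l\ge|m|$, then $(a,\beta(a))$
is $X_l$-close to a Gauss point of denominator at most $Q_l$. The claim
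now follows from $(*)$ and the Lebesgue density theorem.

There are countably many pairs $(m,n)$. So, for almost every $a$, the
set $B_a$ is contained in the $G_\delta$ set
\begin{equation*}
  \tilde B_a=\bigcap_{j\ge1}\bigcup_{N\ge j}
  \left\{b\in(-1/2,1/2];\ g(\ln N)\,|S(N,a,b)|>j\sqrt N\right\},
\end{equation*}
which is the set where $\Lambda_g(a,\cdot)=\infty$. For irrational $a$,
the set $B_a$ is dense, as it contains every multiple of $a$ modulo $1$.
This proves Theorem~\ref{th:special}.\qed

\begin{thebibliography}{99}

\bibitem{CM} F.~Cellarosi and J.~Marklof.
  Quadratic Weyl sums, automorphic functions and invariance principles.
  \emph{Proc. London Math. Soc.} 113 (2016), 775--828.

\bibitem{CKMS} C.~Chen, B.~Kerr, J.~Maynard and I.~E.~Shparlinski.
  Metric theory of Weyl sums. arXiv:2011.09306.

\bibitem{CS} C.~Chen and I.~E.~Shparlinski.
  On large values of Weyl sums. arXiv:1901.01551.

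\bibitem{CE} K.~L.~Chung and P.~Erd\H{o}s.
  On the application of the Borel--Cantelli lemma.
  \emph{Trans. Amer. Math. Soc.} 72 (1952), 179--186.

\bibitem{DFGGL} Y.~Deng, C.~Fan, S.~Guo, Z.~Guo and Y.~Luo.
  Sharp Strichartz estimates on the one-dimensional torus.
  arXiv:2609.18670.

\bibitem{FK} A.~Fedotov and F.~Klopp.
  An exact renormalization formula for Gaussian exponential sums and
  applications. \emph{Amer. J. Math.} 134 (2012), 711--748.
  arXiv:0909.3079.

\bibitem{FJK} H.~Fiedler, W.~Jurkat and O.~K\"orner.
  Asymptotic expansions of finite theta series.
  \emph{Acta Arith.} 32 (1977), 129--146.

\bibitem{GMW} L.~Guth, D.~Maldague and H.~Wang.
  Improved decoupling for the parabola.
  \emph{J. Eur. Math. Soc.} 26 (2024), 875--917.

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood.
  Some problems of Diophantine approximation.~II.
  \emph{Acta Math.} 37 (1914), 193--239.

\bibitem{MW} J.~Marklof and M.~Welsh.
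  Bounds for theta sums in higher rank~II. arXiv:2305.06995.

\bibitem{W} H.~Weyl.
  \"Uber die Gleichverteilung von Zahlen mod.\ Eins.
  \emph{Math. Ann.} 77 (1916), 313--352.

\end{thebibliography}

\end{document}
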